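# Optimal rates for non-parametric drift estimation of a discretely observed jump diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the drift $b$ of an ergodic jump diffusion from $n$ observations with step $\Delta$, when the other coefficients and the Lévy measure are unknown. The known oracle inequalities contain a discretisation term of order $\Delta$. We construct an adaptive estimator for which this term is $\Delta^{\alpha}$, where $\alpha\ge1$ is the smoothness of $b$. The other coefficients need only be Lipschitz. We show that the continuous-time rate $(n\Delta)^{-2\alpha/(2\alpha+1)}$ is attainable if and only if $n\Delta^{\alpha+3/2}=O(1)$. For symmetric Lévy measures and $\Delta=n^{-\gamma}$, $0<\gamma<1$, the minimax rate is exactly $(n\Delta)^{-2\alpha/(2\alpha+1)}+(\Delta/\ln n)^{\alpha}$.

## 1 Introduction

Let $X$ be a stationary solution of
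$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+\xi(X_{t-})\,dL_t,\tag{1}$$
where $W$ is a Brownian motion and $L$ is an independent centred pure jump Lévy process with Lévy measure $\nu$. We observe $U_l=X_{l\Delta}$, $0\le l\le n$, with $\Delta\le1$ and $T:=n\Delta\ge2$. We want to estimate $b$ on a compact interval $A$.

Schmisser (2014) extended the penalised least squares estimator of Comte, Genon-Catalot and Rozenholc (2007) to (1). She assumes that $\nu$ is sub-exponential, and that $\nu$ is symmetric or $\xi$ is constant. She then bounds the risk by a constant times
$$\inf_m\Big(\|b_m-b\|^2+\frac{D_m}{T}\Big)+\Delta,\tag{2}$$
where $b_m$ is the projection of $b$ on a space of dimension $D_m$. For an $\alpha$-smooth drift, (2) gives the rate $T^{-2\alpha/(2\alpha+1)}$ when $n\Delta^{2+1/(2\alpha)}=O(1)$.

Mies (2018) studies pointwise estimation with heavy-tailed jumps, and Dexheimer (2023) the sup-norm risk for a continuous record. Noguchi and Ogihara (2026) treat multivariate equations without symmetry, and their oracle inequality also has the remainder $\Delta$. In parametric models, Amorino and Gloter (2020) remove the conditions on the step by using the transition law of the model. Stanton (1997) reduces the discretisation bias by higher order differences, but these require smooth coefficients and inflate the variance (Fan and Zhang, 2003). Fan (2005) asks whether this inflation can be avoided. For diffusions without jumps, Gobet, Hoffmann and Reiss (2004) obtain polynomial minimax rates at fixed $\Delta$, and Chorowski (2018) estimates $\sigma$ optimally at high and low frequency.

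We prove three results.

* The remainder $\Delta$ in (2) can be replaced by $\Delta^\alpha$, for every $\alpha\ge1$ and with no logarithmic loss (Theorem 1). We need neither symmetry, nor exponential moments, nor a condition on the Blumenthal–Getoor index.
* For symmetric $\nu$, the remainder can be lowered further to $(\Delta/\ln(e/\Delta))^\alpha$, at the price of a larger variance term (Theorem 2).
* A lower bound (Theorem 3) shows that the resulting sampling condition is necessary, and that this last remainder is exact for polynomial steps. It also shows that at fixed $\Delta$ the risk decreases at best logarithmically, in contrast with the case without jumps.

The starting point is that $t\mapsto\mathbb E_xX_t$ is analytic for $t>0$, uniformly in $\nu$, even when the coefficients are rough. We differentiate this function numerically after a delay of about $\ln(1/\Delta)$ steps, and then undo the smoothing caused by the delay.

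Section 2 gives the assumptions. Section 3 constructs the adaptive estimator, and Section 4 states the minimax results. The proofs are in Sections 5 and 6.

## 2 Assumptions

### 2.1 Assumptions on the model

We take $A=[0,1]$ and write $\|\cdot\|$ for the norm of $L^2(A)$. Fix $d>0$, an integer $r\ge1$, and constants $C_0\ge1$ and $p\ge2$.

**A1.** The functions $b,\sigma,\xi$ are $C_0$-Lipschitz. Moreover $|b(0)|\le C_0$, $C_0^{-1}\le\sigma\le C_0$ and $|\xi|\le C_0$.

**A2.** $\int(z^2+|z|^p)\,\nu(dz)\le C_0$.

**A3.** The process is stationary with marginal law $\varpi$, and $\mathbb E|X_0|^p\le C_0$. Its $\beta$-mixing coefficient at lag $t$ is at most $C_0e^{-t/C_0}$. The density of $\varpi$ is at least $C_0^{-1}$ on $A'=[-2d,1+2d]$.

**A4($\alpha$).** The function $b$ has $j=\lceil\alpha\rceil-1$ derivatives on $\mathbb R$. Those of order $1,\dots,j$ are bounded by $C_0$, and $b^{(j)}$ is $(\alpha-j)$-Hölder with constant $C_0$.

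Assumption A4(1) follows from A1. A model satisfying the hypotheses under which Schmisser proves (2) satisfies A1–A3 for every $p$ and some $C_0$, provided her lower bound on the density holds on $A'$. See Masuda (2007) for the mixing property. We set $v^2=C_0^2+C_0^3$, which bounds $\sigma^2+\xi^2\int z^2\nu(dz)$.

### 2.2 Approximation spaces

Let $S_m$ be the space of piecewise polynomials of degree at most $r$ on the $2^m$ dyadic subintervals of $A$. Let $D_m$ be its dimension and $b_m$ the orthogonal projection of $b$ on it. Under A4($\alpha$) with $\alpha\le r$, we have $\|b_m-b\|\lesssim D_m^{-\alpha}$. Also $\|t\|_\infty\lesssim\sqrt{D_m}\,\|t\|$ for $t\in S_m$.

Constants in $\lesssim$ depend only on fixed parameters such as $r,d,C_0,\alpha$. They never depend on $n$, $\Delta$ or the model.

## 3 Estimation of the drift

Let $(P_t)$ be the transition semigroup and $P=P_\Delta$. Regressing the normalised increments on $U_l$ estimates $\mu=\Delta^{-1}\int_0^\Delta P_tb\,dt$ rather than $b$. Formally, $b=\frac{\log P}{P-1}\mu$. We replace this relation by an approximate identity $w(P)b\approx q(P)\mu$ with polynomials $w$ and $q$, and solve it by iteration.

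**Reduction.** If $T<1/\Delta$, we keep one observation in every $\lceil2/(T\Delta)\rceil$, so that the new step lies in $[2/T,3/T]$. If $T>\Delta^{-r-1}$, we keep only the first $\lfloor\Delta^{-r-2}\rfloor$ increments. If the resulting step exceeds a small constant $\Delta_0$, the estimator is $0$. We may thus assume
$$\Delta\le\Delta_0,\qquad\Delta^{-1}\le T\le\Delta^{-r-1}.\tag{3}$$

**Parameters.** Let $\theta=1/20$ and let $\eta>0$ be small. Set
$$R=\Delta^{-\eta},\quad\rho=\Delta^{1/2+\theta},\quad s=\Delta^{1/2-\theta},\quad n_0=2\lceil R/\Delta\rceil,\quad n_1=\lfloor n/3\rfloor.$$
Let $\ell=\lceil\ln R\rceil$ and $k=a\ell$. Define
$$\varphi(z)=\sum_{i<\ell}\frac{(1-z)^i}{i+1},\qquad w(z)=\sum_{i\le c_1k}\binom{2k}{i}(1-z)^iz^{2k-i},\qquad q=w\varphi.$$
The integer $a$ and the constants $c_1,\delta\in(0,1/2]$ are chosen in Lemma 8. The polynomials $w=\sum w_jz^j$ and $q=\sum q_jz^j$ are divisible by $z^k$ and have degree at most $3k$.

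Fix an even Schwartz function $K$ whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. With $h=v\sqrt{\Delta/\delta}$ and $K_h=h^{-1}K(\cdot/h)$, put
$$\mathcal Kf(x)=\int_{|y|\le s}K_h(y)f(x+y)\,dy.$$

**First sample.** Let $N(F)=\#\{l<n_1:U_l\in F\}$. A *cell* is an interval $J=[i\rho,(i+1)\rho)$, and it is *good* if $N(J)\ge n_0$. Let $G$ be the union of the good cells, and let $G'=\{x:[x-3s,x+3s]\subset G\}$.

A *grid interval* is a half-open interval with endpoints in $(\rho/n)\mathbb Z$. Proceeding from the left, we cut each good cell into grid intervals $I$ with $n_0\le N(I)\le3n_0$, called *pieces*. If this fails, the estimator is $0$. Let $\bar f$ be the Lebesgue mean of $f$ on each piece, and $0$ outside $G$. For $x$ in a good cell $J$, set
$$\check P_jf(x)=\frac1{N(J)}\sum_{l<n_1,\ U_l\in J}f(U_{l+j}),\qquad\hat P_jf=\check P_j\bar f.$$
Both functions are $0$ outside $G$. Put $\hat W=\sum w_j\hat P_j$ and $\hat Q=\sum q_j\hat P_j$.

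**Second sample.** Let $[\,\cdot\,]_R$ denote clipping to $[-R,R]$, and let $Y_l=[U_{l+1}-U_l]_R/\Delta$. On a piece $I$, define $\hat\mu=(2/n_0)\sum Y_l$. The sum runs over the first $n_0/2$ indices $l\in[2n_1,3n_1)$ with $U_l\in I$, or over all of them if there are fewer. Fixing the number of visits is a device from sequential estimation; see Galtchouk and Pergamenshchikov (2015).

**The estimator.** With $i_0=50(r+1)$, set
$$\tilde{\mathcal K}=\mathbf 1_{G'}\mathcal K,\qquad\mathcal E=\tilde{\mathcal K}(1-\hat W),\qquad\mathcal S=\sum_{i<i_0}\mathcal E^i\tilde{\mathcal K}\hat Q.$$
Let $\hat b_m$ be the orthogonal projection of $\mathcal S\hat\mu$ on $S_m$. We select the model by penalisation, as in Birgé and Massart (1998):
$$\hat m=\arg\min_{2^m\le T^{1/3}}\Big\{-\|\hat b_m\|^2+\kappa\frac{D_m}T\Big\},\qquad\hat b=[\hat b_{\hat m}]_R.$$

**Theorem 1.** *For every $r$ there is $p=p(r)$, and there are tuning constants depending only on $(r,d,C_0)$, with the following property. Under A1–A3 and A4($\alpha$) with $1\le\alpha\le r$, for all $\Delta\le1$ and $T\ge2$,*
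$$\mathbb E\|\hat b-b\|^2\lesssim\inf_{m\ge0}\Big(\|b_m-b\|^2+\frac{D_m}T\Big)+\Delta^\alpha\lesssim T^{-2\alpha/(2\alpha+1)}+\Delta^\alpha.$$

**Remark.** The estimator does not depend on $\alpha$. For $\alpha=1$ we recover (2), in the integrated rather than the empirical norm. For $\alpha>1$ the gain uses smoothness of $b$ outside $A$ too. The construction is designed for the theory, and we make no claim about its practical performance.

## 4 Minimax rates

When $\nu$ is symmetric, the spectrum of $P$ lies close to $[0,1]$. This lets us invert $P$ on a wider band of frequencies.

**Theorem 2.** *For every $r$ and $\epsilon\in(0,1/4]$ there are $p=p(r,\epsilon)$ and an estimator $\tilde b$ with the following property. Assume A1–A3 and A4($\alpha$) with $1\le\alpha\le r$. If $\nu$ is symmetric and $T\ge1/\Delta$, then*
$$\mathbb E\|\tilde b-b\|^2\lesssim\Big(\frac{\Delta}{\ln(e/\Delta)}\Big)^\alpha+\frac{\Delta^{-1/2-\epsilon}}{T}.$$

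Let $\mathcal R_n$ be the minimax risk $\inf_{\hat b}\sup\mathbb E\|\hat b-b\|^2$ over the models satisfying A1–A3 and A4($\alpha$). Let $\mathcal R_n^{s}$ be the minimax risk over those with symmetric $\nu$.

**Theorem 3.** *Let $\alpha\ge1$ and $p\ge2$, and let $C_0$ be large enough. For all $\Delta\le1$ and $T\ge2$,*
$$\mathcal R_n\ge\mathcal R^s_n\gtrsim T^{-2\alpha/(2\alpha+1)}+n^{-2\alpha/(2\alpha+3)}+\frac1{1+\Delta\ln n}\Big(\frac\Delta{\ln n}\Big)^\alpha.$$

The last term comes from two models with constant $\xi$, a dissipative drift and symmetric, sub-exponential compound Poisson jumps. It therefore holds under Schmisser's hypotheses as well.

**Corollary 4.** *Let $p$ be large enough, depending on $\alpha$ (and on $\gamma$ in item 2). Let $C_0$ then be large enough.*

1. *Along any sequence with $T\to\infty$, we have $\mathcal R_n=O(T^{-2\alpha/(2\alpha+1)})$ if and only if $n\Delta^{\alpha+3/2}=O(1)$. In that case $\hat b$ attains this rate adaptively.*
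2. *If $\Delta=n^{-\gamma}$ with $0<\gamma<1$, then $\mathcal R^s_n\asymp T^{-2\alpha/(2\alpha+1)}+(\Delta/\ln n)^\alpha$.*

*Proof.* The ratios of $\Delta^\alpha$ and of $n^{-2\alpha/(2\alpha+3)}$ to $T^{-2\alpha/(2\alpha+1)}$ are both positive powers of $n\Delta^{\alpha+3/2}$. With Theorems 1 and 3, this gives item 1, and item 2 for $\gamma\ge2/(2\alpha+3)$. For smaller $\gamma$, use Theorem 3 and Theorem 2 with $\epsilon<1/\gamma-\alpha-3/2$. ∎

For $\Delta=n^{-\gamma}$, writing $T^*=T^{-2\alpha/(2\alpha+1)}$, the rates compare as follows.

| $\gamma$ | bound (2) | Theorem 1 | $\mathcal R_n^s$ |
|---|---|---|---|
| $0<\gamma<\frac2{2\alpha+3}$ | $\Delta$ | $\Delta^\alpha$ | $(\Delta/\ln n)^\alpha$ |
| $\frac2{2\alpha+3}\le\gamma<\frac{2\alpha}{4\alpha+1}$ | $\Delta$ | $T^*$ | $T^*$ |
| $\frac{2\alpha}{4\alpha+1}\le\gamma<1$ | $T^*$ | $T^*$ | $T^*$ |

**Remark.** Three questions remain open.

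* Without symmetry, our bounds in the first row differ by a factor $(\ln n)^\alpha$.
* We do not determine the exact rate for general non-polynomial steps with $n\Delta^{\alpha+3/2}\to\infty$.
* We do not know the smallest admissible $p$. Ours is finite but large.

## 5 Proofs

### 5.1 Preliminary results

In Sections 5.1–5.3 we assume (3) and allow any $\theta\in(0,1/20]$. We write $x\lessapprox y$ if $x\lesssim R^{c_0}y$ for an exponent $c_0$ depending only on $r$ and $\theta$. Finitely many such exponents occur, and we fix $\eta$ so small that $R^{c_0}\le\Delta^{-\theta/10}$ for all of them. The other constants are chosen after $\eta$, and $\Delta_0$ is chosen last.

A quantity is *negligible* if it is $\lessapprox\Delta^{r+2}$. We write $\|\cdot\|_1$ for the total variation norm and $(\mathcal F_t)$ for the underlying filtration. Lemmas 5 to 9 are proved in Section 6.

**Lemma 5.** *Assume A1 and A2. For a Borel set $F$ and $t\le1$,*
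$$\mathbb E\int_0^t\mathbf 1_F(X_u)\,du\lesssim|F|\Big(\sqrt t+\mathbb E\int_0^t|b(X_u)|\,du\Big).$$
*In particular, under A3 the density of $\varpi$ is $\lesssim1$.*

Let $g_{x,t}$ be the density of $\sigma(x)W_t+\xi(x)L_t$, and let $g_x=g_{x,\Delta}$.

**Lemma 6.** *Assume A1 and A2. For $t\le1$,*
$$\|P_t(x,\cdot)-g_{x,t}(\cdot-x)\|_1\lesssim(1+|b(x)|)^{1/2}t^{1/4},$$
$$\|g_{x,t}-g_{y,t}\|_1\lesssim|x-y|^{1/2},\qquad\|g_{x,t}'\|_1\lesssim t^{-1/2}.$$

**Localisation.** Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Put $b^*=b\,\chi(\cdot/R)$. It satisfies A1 and A4($\alpha$) with a constant $\lesssim1$, and $|b^*|\le B:=CR$. Let $X^*$ solve (1) with drift $b^*$ and the same initial value and noise.

The Burkholder–Davis–Gundy–Kunita and Gronwall inequalities give $\mathbb E\sup_{t\le1}|X_t|^p\lesssim1$. For $p$ large in terms of $r$ and $\eta$, stationarity then gives
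$$\mathbb P\big(\sup_{t\le T}|X_t|>R\big)\lesssim TR^{-p}\le\Delta^{r+2}.$$
Outside this event $X=X^*$ on $[0,T]$. Our estimators are bounded by $R$, so we may compute their risk with data from $X^*$.

From now on, $U_l$, $P_t$, $P$ and $\mu$ refer to $X^*$, while $\varpi$ remains the stationary law of $X$. The function $\mu$ is bounded by $B$ and is Lipschitz with constant $\lesssim1$. Since $\sup_x\mathbb E_x\sup_{t\le3k\Delta}|X^*_t-x|^p\lesssim1$, we also have, for $p$ large,
$$|\mathbb E(Y_l|\mathcal F_{l\Delta})-\mu(U_l)|\lesssim\Delta^{r+2},\qquad\mathbb E(Y_l^2|\mathcal F_{l\Delta})\lesssim1/\Delta.\tag{4}$$
Taylor's formula gives $\|\mathcal Kb^*-b^*\|_\infty\lesssim h^\alpha$.

**Lemma 7.** *Let $\mathcal L$ generate $(P_t)$ on the bounded uniformly continuous functions. For $t\le B^{-2}$ and $i\ge1$, the operator norm of $\mathcal L^iP_t$ is at most $(Ci/t)^i$, where $C$ depends only on $C_0$.*

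For a polynomial $u$, let $|u|_1$ be the sum of the absolute values of its coefficients.

**Lemma 8.** *The constants $a,c_1,\delta$ can be chosen so that:*

1. *$\|P^k(b^*-\varphi(P)\mu)\|_\infty$ is negligible. This remains true if $P$ and $\mu$ are defined with a step smaller than $\Delta$.*
2. *$|\varphi|_1,|w|_1,|q|_1\lessapprox1$. On the disc $|z-1|\le\delta$, we have $|1-w|\le\Delta$ and $|q|\le4$.*

In particular, $\|w(P)b^*-q(P)\mu\|_\infty$ is negligible.

Let $\lambda_0$ be the measure that spreads the mass $N(J)/n_1$ uniformly on each good cell $J$. Let $\lambda_1$ do the same on the pieces. Set $\lambda_2=n_1^{-1}\sum_{l<n_1+3k}\delta_{U_l}$ and $\Pi=\check P_0$. As $3k\le n_0$, we have $\lambda_2(F)\le2N(F)/n_1$ for every good cell or piece $F$. Hence, for $i=0,1,2$ and $0\le j\le3k$,
$$\lambda_i\check P_j\le2\lambda_2,\qquad\lambda_i\hat P_j\le4\lambda_1.\tag{5}$$

**Lemma 9.** *There is an event $\Omega_1\in\mathcal F_{2n_1\Delta}$ on which $|U_l|\le R$ for $l\le2n_1$, the pieces exist, and the following hold for $i=0,1,2$ and $1\le j\le3k$.*

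1. *The interval $[-d,1+d]$ lies in $G'$, and $\lambda_0,\lambda_1$ have densities $\gtrsim1$ on it. Moreover $\lambda_i(\mathbb R\setminus G')\lessapprox1/(\rho T)$.*
2. *Let $\mathcal T(x,dy)$ vanish for $x\notin G'$ and be bounded by $\Delta^{-1/2}(1+|y-x|^2/\Delta)^{-1}\mathbf 1_{|y-x|\le2s}\,dy$. Then $\lambda_i|\mathcal T|\lesssim\lambda_0$.*
3. *For $x$ in a good cell $J$, we have $\check P_j(x,\{y:|y-x|>2/R\})\lessapprox\Delta$. For every grid interval $F\subset[-3R,3R]$, we have $|\check P_j(x,F)-\Pi P^j(x,F)|\lessapprox N(J)^{-1/2}$.*
4. *If $[x-2s,x+2s]\subset G$, then $\|\hat P_j(x,\cdot)-g_{x,j\Delta}(\cdot-x)\|_1\lessapprox\Delta^\theta$.*

*Let $\Omega$ be the part of $\Omega_1$ on which the second sample visits every piece at least $n_0/2$ times. Then $\mathbb P(\Omega^c)\lesssim\Delta^{r+2}$.*

*Finally, let $V_l$ be $\mathcal F_{(l+3k)\Delta}$-measurable, with $\mathbb E(V_l|\mathcal F_{l\Delta})=0$ and $\mathbb E(V_l^2|\mathcal F_{l\Delta})\le v_0$. Then*
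$$\mathbb E\Big[\mathbf 1_{\Omega_1}\sum_{J\subset G}\frac{N(J)}{n_1}\Big(\frac1{N(J)}\sum_{l<n_1,\,U_l\in J}V_l\Big)^2\Big]\lessapprox\frac{v_0}{\rho n}.\tag{6}$$

We shall use the Schur test, which follows from the Cauchy–Schwarz inequality. Let $\psi>0$, and suppose that $\sup_x\int|\mathcal T|(x,dy)\,\psi(x)/\psi(y)\le a_1$ and $\lambda'|\mathcal T|\le a_2\lambda''$. Then
$$\int|\mathcal Tf|^2\psi\,d\lambda'\le a_1a_2\int|f|^2\psi\,d\lambda''.\tag{7}$$

### 5.2 Proof of Theorem 1

The reduction to (3) is harmless. After subsampling, the new remainder is at most $3/T$. After discarding data, a model with $D_m\asymp\Delta^{-1/2}$ gives the bound $\Delta^\alpha$. If the step exceeds $\Delta_0$, the claim is trivial.

Here $\theta=1/20$. Put $\lambda=\lambda_0+\lambda_1$ and
$$\psi(x)=\Delta^{\frac34\min(\operatorname{dist}(x,A)/d,\,1)},\qquad\|f\|_*^2=\int f^2\psi\,d\lambda.$$
On $\Omega_1$ we have $\|f\|\lesssim\|f\|_*$, and $\psi=\Delta^{3/4}$ outside $G'$.

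**Step 1: bounds on the operators, on $\Omega_1$.** For a polynomial $u$, define $u(g_x)$ by substituting convolution powers of $g_x$. Suppose that $|u|\le M$ on the disc $|z-1|\le\delta$.

On $[-1,1]$, the function $\omega\mapsto\hat g_x(\omega/h)$ stays within $\delta/2$ of $1$ and has two bounded derivatives. By Cauchy's estimates, $\hat K(\omega)u(\hat g_x(\omega/h))$ and its first two derivatives are $\lesssim M$. Fourier inversion gives
$$|K_h*u(g_x)|(y)\lesssim Mh^{-1}(1+y^2/h^2)^{-1}.\tag{8}$$

Let $x\in G'$. By Lemma 9(4) and Lemma 6, the rows $\mathcal E(x,\cdot)$ and $\tilde{\mathcal K}\hat Q(x,\cdot)$ differ from the translates by $x$ of $K_h*(1-w)(g_x)$ and $K_h*q(g_x)$ by $\lessapprox\Delta^\theta$ in total variation. By (8) and Lemma 8(2), every row of $\mathcal E$ thus has total variation $\lessapprox\Delta^\theta$.

The ratio $\psi(x)/\psi(y)$ is $\lesssim1$ for $|x-y|\le4/R$, and it never exceeds $\Delta^{-3/4}$. By Lemma 9(3), the rows of $\check P_j$, $\hat P_j$, $\mathcal E$ and $\tilde{\mathcal K}\hat Q$ have mass $\lessapprox\Delta$ on $|y-x|>4/R$. The weight therefore changes each row sum only by a constant factor and an additive term $\lessapprox\Delta^{1/4}$.

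By (5) and Lemma 9(2), we have $\lambda|\tilde{\mathcal K}|\lesssim\lambda_0$, $\lambda|\mathcal E|\lessapprox\lambda$ and $\lambda|\tilde{\mathcal K}\hat Q|\lessapprox\lambda_1$. Hence (7) gives
$$\|\mathcal Ef\|_*\lesssim\Delta^{1/50}\|f\|_*,\qquad\|\tilde{\mathcal K}f\|_*\lesssim\|f\|_*,\qquad\|\tilde{\mathcal K}\hat Qf\|_*\lessapprox\|f\|_{L^2(\lambda_1)}.\tag{9}$$

We claim that
$$\|\mathcal Sf\|\lesssim\|f\|_{L^2(\lambda_1)},\qquad\|\mathcal Sf\|_{L^1(A)}\lessapprox\|f\|_{L^1(\lambda_1)}.\tag{10}$$
The second bound follows from the inequalities between measures just stated. In the first, the terms of $\mathcal S$ with $i\ge1$ are controlled by (9).

For $i=0$ and $x\in A$, let $\mathcal T(x,dy)=(K_h*q(g_x))(y-x)\mathbf 1_{|y-x|\le d}\,dy$. By (8) and Lemma 9(1), $\mathcal T$ maps $L^2(\lambda_1)$ to $L^2(A)$ with norm $\lesssim1$. The difference $\tilde{\mathcal K}\hat Q-\mathcal T$ has row sums $\lessapprox\Delta^\theta$, and its absolute value maps Lebesgue measure on $A$ to a measure $\lessapprox\lambda_1$. By (7) with weight $1$, its norm is also $\lesssim1$. This proves (10).

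**Step 2: the bias and the first sample.** The definition of $\mathcal E$ gives
$$\mathcal S\mu-b^*=-\mathcal E^{i_0}b^*+\sum_{i<i_0}\mathcal E^i\big[(\tilde{\mathcal K}b^*-b^*)+\tilde{\mathcal K}(\hat Q\mu-\hat Wb^*)\big].\tag{11}$$
By (9), $\|\mathcal E^{i_0}b^*\|_*^2\lesssim1/T$. Since $\Delta^{3/4}/\rho=\Delta^{1/5}$, Lemma 9(1) gives $\|\tilde{\mathcal K}b^*-b^*\|_*^2\lesssim\Delta^\alpha+1/T$.

For the last term in (11), note that
$$\sum_I\lambda_1(I)|I|^2\lesssim(n_0/n)\rho R\lessapprox\rho/T.\tag{12}$$
For $f=\mu$ or $f=b^*$, it follows from (5), (7) and Lemma 9(1) that
$$\|(\hat P_j-\check P_j)f\|_*^2\lesssim\int(\bar f-f)^2\psi\,d\lambda_2\lessapprox\Delta^{1/5}/T.$$
We may therefore replace $\hat P_j$ by $\check P_j$ in $\hat Q\mu-\hat Wb^*$. The result is the cell average of the variables $\sum_j(q_j\mu-w_jb^*)(U_{l+j})$. These are $\lessapprox1$, and their conditional means given $\mathcal F_{l\Delta}$ are negligible by Lemma 8. By (6), their contribution is $\lessapprox1/(\rho n)=\Delta^{9/20}/T$.

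Now write $\hat\mu=\mu^\circ+Z$. On a piece $I$, the function $Z$ takes the value $Z_I=(2/n_0)\sum(Y_l-\mathbb E(Y_l|\mathcal F_{l\Delta}))$, summed over the indices defining $\hat\mu$. On $\Omega$, (4) gives $|\mu^\circ-\mu|\lesssim|I|+\Delta^{r+2}$ on $I$. Using (10) and (12), we conclude that on $A$
$$\mathcal S\hat\mu=b+e+\mathcal SZ,\qquad\mathbb E(\mathbf 1_\Omega\|e\|^2)\lesssim\Delta^\alpha+1/T.\tag{13}$$

**Step 3: the second sample.** We condition on $\mathcal F_{2n_1\Delta}$ and work on $\Omega_1$. For $t\in S_m$ with $\|t\|=1$, write $\langle t,\mathcal SZ\rangle=\sum_Ic_IZ_I$. By (10),
$$\sum_Ic_I^2/\lambda_1(I)\lesssim1,\qquad|c_I|\lessapprox\sqrt{D_m}\,\lambda_1(I).$$
Recall that $\lambda_1(I)\le3n_0/n_1$. Ordered by the time index $l$, the sum $\sum_I c_IZ_I$ is a martingale. Its predictable variation is $\lesssim\sum_Ic_I^2/(n_0\Delta)\lesssim1/T$, and its increments are $\lessapprox\sqrt{D_m}/T$.

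Freedman's (1975) inequality states that a martingale with predictable variation at most $V$ and increments bounded by $c$ exceeds $\sqrt{2Vx}+cx$ with probability at most $e^{-x}$. Apply it on a $1/2$-net of the unit sphere of $S_m$ with at most $5^{D_m}$ points. Let $\zeta_m$ be the norm of the projection of $\mathcal SZ$ on $S_m$. With probability at least $1-e^{-D_m-x}$,
$$\zeta_m^2\lesssim\frac{D_m+x}T+R^{c_0}\frac{D_m(D_m+x)^2}{T^2}\lesssim\frac{D_m+x+x^2}T,$$
where we used $D_m\lesssim T^{1/3}$ and $T\ge1/\Delta$. Integrating in $x$, we obtain, for $\kappa$ large,
$$\sum_{2^m\le T^{1/3}}\mathbb E\Big[\mathbf 1_{\Omega_1}\Big(\zeta_m^2-\frac{\kappa D_m}{8T}\Big)_+\Big]\lesssim\frac1T.\tag{14}$$

**Step 4: model selection.** The function $\hat b_m$ minimises $\|t\|^2-2\langle t,\mathcal S\hat\mu\rangle$ over $S_m$. By the definition of $\hat m$, for every $m$ with $2^m\le T^{1/3}$,
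$$\|\hat b_{\hat m}-b\|^2\le\|b_m-b\|^2+\tfrac14\|\hat b_{\hat m}-b_m\|^2+8\|e\|^2+8\zeta^2_{m\vee\hat m}+\kappa\frac{D_m-D_{\hat m}}T.$$
We bound $\|\hat b_{\hat m}-b_m\|^2$ by $2\|\hat b_{\hat m}-b\|^2+2\|b_m-b\|^2$ and apply (13) and (14). Clipping does not increase the error, and $\Omega^c$ contributes $\lesssim R^2\Delta^{r+2}\lesssim1/T$. This proves the oracle inequality for $2^m\le T^{1/3}$.

For larger $m$ we have $D_m/T\gtrsim T^{-2/3}$. The largest admissible model already achieves this order, because $b$ is Lipschitz. ∎

### 5.3 Proof of Theorem 2

Discarding data if necessary, we assume (3). We take $\theta=\min(\epsilon/4,1/20)$, and we now define $\mathcal K$ with $h^2=v^2\Delta/\ln R$. We still have $\|\mathcal Kb^*-b^*\|_\infty\lesssim h^\alpha$.

In Steps 1–3, operator norms are taken on the bounded Borel functions. Let $\mathcal U(u)$ be the closed $u$-neighbourhood of $[0,1]$ in $\mathbb C$. For a family of measures $(\tau_x)$, write $\operatorname{Op}(\tau)f(x)=\int f(x+y)\,\tau_x(dy)$.

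**Step 1: the resolvent.** Let $\Delta/(2R)\le t\le\Delta$. Let $|z|\le2$, with $z$ at distance at least $R^{-4}$ from $[0,1]$. By symmetry, the Fourier transform $\hat g$ of $g_{x,t}$ takes its values in $[0,1]$. Moreover $|\hat g^{(i)}(\omega)|\lesssim t^{i/2}e^{-ct\omega^2}$ for $i\le2$.

Define $\tau_x$ by $\hat\tau_x=\hat g/(z(z-\hat g))$. Then $z^{-1}\delta_0+\tau_x$ is the convolution inverse of $z\delta_0-g_{x,t}$, and
$$|\tau_x(y)|\lessapprox t^{-1/2}(1+y^2/t)^{-1},\quad\|\tau_x'\|_1\lessapprox t^{-1/2},\quad\|\tau_x-\tau_y\|_1\lessapprox\|g_{x,t}-g_{y,t}\|_1.\tag{15}$$
The first bound is Fourier inversion. The second follows from $\tau_x=z^{-1}g_{x,t}*(z^{-1}\delta_0+\tau_x)$, and the third from the resolvent identity.

By Lemma 6 and (15), the product of $z-P_t$ and $z^{-1}+\operatorname{Op}(\tau)$, in either order, differs from the identity by $\lessapprox\Delta^{1/4}$. So $z-P_t$ is invertible and
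$$\|(z-P_t)^{-1}-z^{-1}-\operatorname{Op}(\tau)\|\lessapprox\Delta^{1/4}.\tag{16}$$
Cauchy's formula gives, for $u$ holomorphic near $\mathcal U(R^{-4})$,
$$\|u(P_t)\|\lessapprox\sup_{\mathcal U(R^{-4})}|u|.\tag{17}$$

**Step 2: a second identity.** Let $\Gamma$ be the positively oriented boundary of $\mathcal U(R^{-2})$, and $\Gamma_+$ its part in $\operatorname{Re}z\ge0$. With $M=\lceil(r+2)/\eta\rceil$, put
$$\mathsf w(z)=(1-e^{-Rz})^M,\qquad\mathsf q(z)=\frac1{2\pi i}\int_{\Gamma_+}\frac{\mathsf w(\zeta)\log\zeta}{(\zeta-1)(\zeta-z)}\,d\zeta.$$
On $\mathcal U(R^{-2})$ we have $|\mathsf w(z)|\lesssim\min(1,R|z|)^M$. In particular, $\mathsf w$ is negligible for $|z|\le3R^{-2}$.

Let $z\in\mathcal U(R^{-2}/2)$. If $|z|\le2R^{-2}$, deforming $\Gamma_+$ into the disc of radius $3R^{-2}$ shows that $\mathsf q(z)$ is negligible. Otherwise, closing $\Gamma_+$ with the right half of the circle of radius $R^{-2}$ shows that $\mathsf q(z)-\mathsf w(z)\log z/(z-1)$ is negligible.

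We claim that
$$\|\mathsf w(P)b^*-\mathsf q(P)\mu\|_\infty\ \text{ is negligible.}\tag{18}$$
Let $j=\lceil R\rceil\ge k$. Define $P_\circ$ and $\mu_\circ$ like $P$ and $\mu$, but with step $\Delta/j$. Then $P=P_\circ^j$ and $\mu=j^{-1}\sum_{i<j}P_\circ^i\mu_\circ$.

The entire function $\mathsf w(y^j)/y^k$ is $\lessapprox1$ on $\mathcal U(R^{-4})$. By Lemma 8(1) and (17), the function in (18) therefore equals $u(P_\circ)\mu_\circ$ up to a negligible term, where
$$u(y)=\mathsf w(y^j)\varphi(y)-\mathsf q(y^j)\frac{y^j-1}{j(y-1)}.$$
For $y\in\mathcal U(R^{-4})$ we have $y^j\in\mathcal U(R^{-2}/2)$. If $|y^j|\le2R^{-2}$, both terms of $u(y)$ are negligible. Otherwise $|y-1|\lesssim\ln R/R$, so $\varphi(y)-\log y/(y-1)$ is negligible. Since $\log y^j=j\log y$, the two terms then cancel up to a negligible error. Now (17) gives (18).

**Step 3: an ideal estimator, on $\Omega_1$.** Extend $\Pi$ outside $G$ by taking Lebesgue means on cells. By Lemma 6, $\|\Pi P-P\|\lessapprox\Delta^\theta$.

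Let $x_J$ be the left endpoint of a cell $J$. Consider the densities of $\sigma W_\Delta+\xi L_\Delta$, with constant $\sigma,\xi$ and symmetric $\nu$ satisfying A1 and A2. If $J$ meets $G'$, choose $\tilde g_J$ in a countable dense subset of these densities so as to minimise, to within $\Delta$, the total variation distance to $\hat P_1(x_J,x_J+\cdot)$. By Lemma 9(4), $\|\tilde g_J-g_{x_J}\|_1\lessapprox\Delta^\theta$. For the other cells, set $\tilde g_J=g_{x_J}$; these values will not enter the actual estimator.

For $z\in\Gamma$, construct $\tilde\tau_J$ from $\tilde g_J$ as in Step 1. Define
$$H_zf(x)=\int_{|y|\le s}\tilde\tau_J(y)f(x_J+y)\,dy\quad(x\in J),\qquad\mathcal G_z=z^{-1}+z^{-1}(z^{-1}+H_z)\Pi P.$$
We have $(z-P)^{-1}=z^{-1}+z^{-1}(z-P)^{-1}P$. With (15) and (16), this gives $\|\mathcal G_z-(z-P)^{-1}\|\lessapprox\Delta^\theta$. Taking $i_1=\lceil(r+2)/\theta\rceil$, the operator
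$$\sum_{i<i_1}\mathcal G_z\big(1-(z-P)\mathcal G_z\big)^i$$
therefore differs negligibly from $(z-P)^{-1}$. Substitute it for the resolvent in the contour integrals over $\Gamma$ and $\Gamma_+$ that define $\mathsf w(P)$ and $\mathsf q(P)$. Call the results $\mathsf W$ and $\mathsf Q$, and set
$$\mathcal E_\circ=\mathcal K(1-\Pi\mathsf W),\qquad b_\circ=\sum_{i<i_1}\mathcal E_\circ^i\,\mathcal K\Pi\mathsf Q\mu.$$

Since $\mathsf w(0)=0$, we can factor $P$ out of $\mathsf w(P)$, so $\|\Pi\mathsf w(P)-\mathsf w(P)\|\lessapprox\Delta^\theta$. By (15), (16) and Lemma 6, $\mathcal E_\circ$ then differs by $\lessapprox\Delta^\theta$ from the operator whose row at $x$, translated to the origin, has Fourier transform $\hat K(h\omega)(1-\mathsf w(\hat g_x(\omega)))$.

On $|\omega|\le1/h$ we have $\hat g_x\ge R^{-1/2}$. So this transform and its first two derivatives in the variable $h\omega$ are $\lessapprox e^{-\sqrt R}$. Hence $\|\mathcal E_\circ\|\lessapprox\Delta^\theta$. The identity analogous to (11), together with (18), gives
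$$\|b_\circ-b^*\|_\infty\lesssim h^\alpha.\tag{19}$$

**Step 4: the estimator.** Expand $b_\circ$. It is a sum of multiple contour integrals, with scalar weights $\lessapprox1$, of products $\mathcal T_1\cdots\mathcal T_i\,\Pi P^j\mu$. Each $\mathcal T$ is one of $\mathcal K$, $H_z$ or $\Pi P^{j'}$. The number of products, their lengths and the exponents $j,j'\ge0$ are bounded in terms of $r$ and $\theta$.

We make the following substitutions:

* $\mathcal K$ and $H_z$ become $\mathbf 1_{G'}\mathcal K$ and $\mathbf 1_{G'}H_z$.
* $\Pi P^{j'}$ becomes $\check P_{j'}$.
* $\Pi P^j\mu$ becomes $N(J)^{-1}\sum_{l<n_1,\,U_l\in J}Y_{l+j}$ on each good cell $J$, and $0$ elsewhere.

The estimator $\tilde b$ is the real part of the result, clipped to $[-R,R]$. It depends only on the data.

By (5), (7), (15) and Lemma 9(2), each substituted operator has norm $\lessapprox1$ on $L^2(\lambda_0+\lambda_2)$. Replace the factors one at a time, from left to right. It is then enough to bound, in this space, the error of one substitution applied to the ideal function $f$ on its right. This function is $\lessapprox1$. Unless it is $\mu$, it is either constant on cells or Lipschitz with constant $\lessapprox1/h$.

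Outside $G'$, every substitution of an operator has squared error $\lessapprox1/(\rho T)$, by Lemma 9(1). On $G'$, the substitutions for $\mathcal K$ and $H_z$ make no error.

For $\Pi P^{j'}$, approximate $f$ on $[-2R,2R]$, to within $\lessapprox1/n$, by a step function on grid intervals with total variation $\lessapprox1/\rho$. For $x\in G$, both kernels have negligible mass outside $[-2R,2R]$. Summation by parts and Lemma 9(3) give
$$|(\check P_{j'}-\Pi P^{j'})f|\lessapprox\rho^{-1}N(J)^{-1/2}$$
on each good cell $J$. There are $\lessapprox1/\rho$ such cells, so the squared error is $\lessapprox1/(\rho^3n)=\Delta^{-1/2-3\theta}/T$.

For the last factor, (4), (6) and Lemma 9(1) give an expected squared error $\lessapprox1/(\rho T)$. These bounds, (19) and $\mathbb P(\Omega_1^c)\lesssim\Delta^{r+2}$ prove the theorem. ∎

### 5.4 Proof of Theorem 3

We first check A3 for the models we shall use. Suppose that
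$$|b'+1|\le\tfrac14,\quad|b(0)|\le1,\quad\tfrac12\le\sigma\le2,\quad|\sigma'|\le\tfrac12,\quad\xi=1,\quad\int z^2e^{|z|}\nu(dz)\lesssim1.\tag{20}$$
Two solutions driven by the same noise satisfy $\mathbb E|X^x_t-X_t^y|^2\le e^{-t}|x-y|^2$. Itô's formula for even powers bounds all moments uniformly in time. So there is a unique stationary law, and its moments are bounded.

Couple two solutions up to time $t-e^{-t/4}$, and apply Lemma 6 on the remaining interval. This gives
$$\|P_t(x,\cdot)-\varpi\|_1\lesssim(1+|x|)e^{-ct},\tag{21}$$
and hence uniform mixing. Only the lower bound on the density remains to be checked in each case.

**Step 1: the first two terms.** Take $\nu=0$ and $\sigma=1$. Set
$$D=8\big\lceil\min(T^{1/(2\alpha+1)},n^{1/(2\alpha+3)})\big\rceil,\qquad h=1/D,\qquad\epsilon=ch^\alpha,$$
with $c$ small. Fix a non-zero smooth function $\phi$ supported in $(0,1)$. For $\vartheta\in\{0,1\}^D$, let
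$$H(x)=\epsilon h^2\sum_{i=0}^{D-1}\vartheta_i\,\phi(x/h-i),\qquad b_\vartheta(x)=-x+H''(x).$$
Then (20) and A4($\alpha$) hold. The stationary density is proportional to $e^{-x^2+2H'(x)}$. Its ratio to the density for $\vartheta=0$ is $1+O(\epsilon h)$, so A3 holds.

Work under the Ornstein–Uhlenbeck model $\vartheta=0$. Let $Z$ be the stochastic exponential of $M=\int H''(X_u)\,dW_u$. The ratio of the transition densities is $\mathbb E(Z_\Delta|X_0,X_\Delta)$, and
$$\mathbb E(Z_\Delta-1)^2\lesssim\epsilon^2\Delta,\qquad\mathbb E(Z_\Delta-1-M_\Delta)^2\lesssim\epsilon^4\Delta^2\le\epsilon^2h^2.$$
By Itô's formula,
$$M_\Delta=H'(X_\Delta)-H'(X_0)-\int_0^\Delta f(X_u)\,du,\qquad f(x)=\tfrac12H'''(x)-xH''(x).$$
Given $(X_0,X_\Delta)$, the variable $X_u$ is Gaussian with variance $v_u\asymp\min(u,\Delta-u)$. Integrating by parts, we get
$$|\mathbb E(f(X_u)|X_0,X_\Delta)|\lesssim\epsilon\min(h^{-1},h^2v_u^{-3/2}).$$
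The integral of this bound over $u$ is $\lesssim\epsilon h$. So the mean $\chi^2$ divergence between the transition laws is $\lesssim\epsilon^2\min(\Delta,h^2)$.

By the chain rule, the Kullback–Leibler divergence of the sample from the model $\vartheta=0$ is
$$\lesssim n\epsilon^2\min(\Delta,h^2)+\epsilon^2h^2\lesssim c^2D.$$
The Varshamov–Gilbert lemma gives at least $2^{D/8}$ alternatives at mutual squared distance $\gtrsim\epsilon^2$. For $c$ small, Theorem 2.5 of Tsybakov (2009) yields $\mathcal R_n^s\gtrsim D^{-2\alpha}$. This gives the first two terms.

**Step 2: two noises that cannot be distinguished.** Following the idea of Jacod and Reiss (2014), we trade Brownian variance for small jumps. We place the jumps on a lattice.

Let $F$ be smooth, even and $2\pi$-periodic, with $F(u)=u^2$ on $[-2,2]$. Write $F(u)=\sum_{j\ge1}a_j(1-\cos ju)$. Put $M=C_1\ln n$ and $h=\sqrt{\Delta/M}$, with $C_1$ large. Define $\sigma_+^2=1$, $\sigma_-^2=3$ and
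$$\nu_\pm=\frac1{2h^2}\sum_{j\ge1}\big(|a_j|\pm a_j/2\big)e^{-j^2/(2M)}(\delta_{jh}+\delta_{-jh}).$$
Since $\sum j^2|a_j|<\infty$ and $\Delta\le1$, these measures satisfy (20).

Let $F_M(u)=\sum a_je^{-j^2/(2M)}(1-\cos ju)$. Then $F_M''$ is the convolution of $F''$ with a centred Gaussian density of variance $1/M$. Hence $|F_M(u)-u^2|\lesssim u^2e^{-M/2}$ for $|u|\le1$. The exponents $\Psi_\pm(\omega)=\sigma_\pm^2\omega^2/2+\int(1-\cos\omega z)\nu_\pm(dz)$ therefore satisfy
$$|\Psi_+(\omega)-\Psi_-(\omega)|\lesssim\omega^2e^{-M/2}\qquad(|\omega|\le1/h).$$

Let $dV^\pm=-V^\pm dt+\sigma_\pm dW+dL^\pm$, started from $0$ at a time $-t_0\le-1$. The innovation of $V^\pm$ over a period $t\ge\Delta$ has characteristic function $\exp(-\int_0^t\Psi_\pm(e^{-u}\omega)\,du)$.

Divide the two innovations by $\sqrt{t\wedge1}$. Their variances are then bounded. Their characteristic functions are at most $e^{-c\omega^2}$, and they differ by $\lesssim\omega^2e^{-M/2}$ for $|\omega|\le\sqrt M$. By Plancherel's identity and Chebyshev's inequality, their laws differ by $\lesssim e^{-c'M}$ in total variation. For $C_1$ large, the laws of $(V^\pm_{l\Delta})_{0\le l\le n}$ thus differ by at most $1/10$ in total variation.

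**Step 3: transferring the difference to the drift.** Put $B=C_2\ln n$ and $\epsilon=ch^\alpha/(1+Bh)$, and let
$$\Phi(x)=x+\epsilon h^2\sin(2\pi x/h).$$
For $c$ small, $\Phi$ is a diffeomorphism. It satisfies $\Phi(x+z)=\Phi(x)+z$ for $z\in h\mathbb Z$, so it preserves the jumps. Consider (1) with $\xi=1$, $\nu=\nu_\pm$, $\sigma\circ\Phi=\sigma_\pm\Phi'$ and
$$b_\pm(\Phi(x))=\tfrac12\sigma_\pm^2\Phi''(x)-x-x\chi(x/B)\,(\Phi'(x)-1).$$
By Itô's formula, $\Phi(V^\pm)$ solves this equation as long as $|V^\pm|\le B$.

For $i\ge2$, the $i$-th derivative of $\Phi$ is $O(h^{1-i})$. Hence, for $i\ge0$, the $i$-th derivative of $b_\pm(x)+x$ is $\lesssim ch^{\alpha-i}$. Moreover $|\sigma'|\lesssim c$. So (20) and A4($\alpha$) hold for $c$ small.

To bound the density from below, note that $\varpi$ gives mass at least $1/2$ to a fixed compact set. Start $V^\pm$ in the preimage of that set under $\Phi$. Condition on a path of $L^\pm$ bounded on $[0,1]$ by a large constant; such paths have probability at least $1/2$. Then $V^\pm$ is Gaussian, and the density of $V^\pm_1$ is $\gtrsim1$ on $\Phi^{-1}(A')$. For $C_2$ large, the bridges ending in this set stay in $[-B,B]$ with probability at least $1/2$. Invariance of $\varpi$ now gives A3.

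By (21), a large constant $t_0$ makes the sample of each solution started from $0$ at time $-t_0$ arbitrarily close to the stationary sample in total variation. Doob's inequality for the exponential martingale, applied on unit intervals, gives
$$\mathbb P\big(\sup_{-t_0\le t\le T}|V_t^\pm|>B\big)\lesssim(T+t_0)e^{-c'B}.$$
This is arbitrarily small for $C_2$ large. Together with Step 2, it shows that the two stationary samples differ by at most $1/2$ in total variation.

Finally, $b_--b_+=\Phi''\circ\Phi^{-1}$, so $\|b_--b_+\|^2\gtrsim\epsilon^2$. Le Cam's two-point bound gives
$$\mathcal R_n^s\gtrsim\epsilon^2\asymp\frac{(\Delta/\ln n)^\alpha}{1+\Delta\ln n}.\qquad∎$$

## 6 Auxiliary proofs

### 6.1 Proof of Lemma 5

Let $\Lambda_t^y$ be the local time of $X$ at $y$. In the Meyer–Tanaka formula for $|X_t-y|$, the jump terms are non-negative (Protter, 2005, Chapter IV, Section 7). Hence
$$\mathbb E\Lambda_t^y\le\mathbb E|X_t-X_0|+\mathbb E\int_0^t|b(X_u)|\,du.$$
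The occupation formula $\int_0^t\mathbf 1_F(X_u)\sigma^2(X_u)\,du=\int_F\Lambda^y_t\,dy$ gives the result. ∎

### 6.2 Proof of Lemma 6

Suppose that two densities $f_1,f_2$ satisfy $\|f_i'\|_1\le1/u$ and are at Wasserstein distance at most $e$. Smoothing them with the uniform law on $[0,y]$ gives $\|f_1-f_2\|_1\le2y/u+2e/y$. Optimising in $y$,
$$\|f_1-f_2\|_1\le4\sqrt{e/u}.\tag{22}$$
The Gaussian component gives $\|g_{x,t}'\|_1\lesssim t^{-1/2}$. The second claim is then (22) with $e\lesssim|x-y|\sqrt t$.

For the first claim we iterate the one-step Euler approximation used by Fournier and Printems (2010). Let $t_i=2^{-i}t$, and set
$$Z_i=X_{t-t_i}+\sigma(X_{t-t_i})(W_t-W_{t-t_i})+\xi(X_{t-t_i})(L_t-L_{t-t_i}).$$
The Lipschitz bounds and Itô's isometry give $\mathbb E_x|Z_i-X_t|\lesssim(1+|b(x)|)t_i$. The density of $Z_i$ has a derivative of $L^1$ norm $\lesssim t_i^{-1/2}$. By (22), the laws of $Z_i$ and $Z_{i+1}$ differ by $\lesssim(1+|b(x)|)^{1/2}t_i^{1/4}$. We conclude by summing over $i$. ∎

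### 6.3 Proof of Lemma 7

The coefficients of $X^*$ are bounded and Lipschitz, so $(P_t)$ is a strongly continuous contraction semigroup. We first show that, for complex $f$ in the domain of $\mathcal L$ and $|\omega|\ge2\pi B^2$,
$$|\omega|\,\|f\|_\infty\le C\|(i\omega-\mathcal L)f\|_\infty.\tag{23}$$
If this failed, the position of the process would serve as an accurate clock, and Lemma 5 rules that out.

Let $M$ be a large integer, $\epsilon=1/(64M^2)$ and $t_0=2\pi/|\omega|\le B^{-2}$. Suppose that $\|f\|_\infty=1$ and $\|(i\omega-\mathcal L)f\|_\infty\le\epsilon|\omega|$. After multiplying $f$ by a phase, we can choose $x$ with $f(x)\ge1-\epsilon$. For $t\le t_0$ we have $\|e^{-i\omega t}P_tf-f\|_\infty\le2\pi\epsilon$, and therefore
$$\mathbb E_x|f(X_t^*)-e^{i\omega t}|^2\le16\epsilon.$$

For $0\le j<M$, let $t_j=jt_0/M$ and
$$F_j=\{y:\ |y-x|\le C'\sqrt{t_0},\ |f(y)-e^{i\omega t_j}|\le8/M\}.$$
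For $C'$ large, depending only on $C_0$, Chebyshev's inequality gives $\mathbb P_x(X_t^*\in F_j)\ge1/2$ for $t\in[t_j,t_j+t_0/M]$. Lemma 5, applied on this interval, yields $|F_j|\gtrsim\sqrt{t_0/M}$.

A point belongs to at most nine of the sets $F_j$. Hence $\sqrt{Mt_0}\lesssim\sum_j|F_j|\le18C'\sqrt{t_0}$, which is false for $M$ large. This proves (23).

Let $\mathcal A=\mathcal L-B^2$ and $z=u+i\omega$ with $u>0$. Contractivity gives $\|(z-\mathcal A)f\|_\infty\ge(u+B^2)\|f\|_\infty$. Combined with (23), this yields $\|(z-\mathcal A)^{-1}\|\lesssim1/|\omega|$ for all $\omega\ne0$.

For the generator of a contraction semigroup, such a bound implies $\sup_{t>0}\|t\mathcal Ae^{t\mathcal A}\|\le C$, where $C$ depends only on the constant in the bound (Engel and Nagel, 2000, Theorem II.4.6 and its proof). So $\|\mathcal LP_t\|\le C/t$ for $t\le B^{-2}$. Finally, $\mathcal L^iP_t=(\mathcal LP_{t/i})^i$. ∎

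### 6.4 Proof of Lemma 8

Fix $x$ and let $F(u)=\Delta^{-1}\mathbb E_xX^*_{u\Delta}$. Then $F'(u)=P_{u\Delta}b^*(x)$ and $F(j+1)-F(j)=P^j\mu(x)$.

By Newton's formula, the polynomial interpolating $F$ at $k,\dots,k+\ell$ has derivative $P^k\varphi(P)\mu(x)$ at $k$. By the usual remainder formula and Lemma 7, this derivative differs from $F'(k)$ by at most
$$\sup_{[k,k+\ell]}|F^{(\ell+1)}|\le B(C\ell/k)^\ell=B(C/a)^\ell.$$
This is at most $B\Delta^{r+2}$ when $\eta\ln(a/C)\ge r+2$. The same bound holds for any smaller step.

Next, $|\varphi|_1\le2^\ell\le2R$, and
$$|w|_1\le\sum_{i\le c_1k}\binom{2k}i2^i\le c_1^{-c_1k}(1+2c_1)^{2k}\le(e^4/c_1)^{c_1a\ell}.$$
For $c_1$ small, this is at most $2^\ell$.

On the disc $|z-1|\le\delta$, the binomial theorem gives
$$|1-w(z)|\le\sum_{i>c_1k}\binom{2k}i\delta^i2^{2k-i}\le(9\delta^{c_1})^k.$$
This is at most $\Delta$ for $\delta$ small. On the same disc $|\varphi|\le2$, so $|q|\le4$. ∎

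### 6.5 Proof of Lemma 9

Let $V_l$ be adapted variables in $[0,1]$ with conditional means $p_l$, and let $0<\epsilon\le1$. Then $\exp(\pm\epsilon\sum(V_l-p_l)-\epsilon^2\sum p_l)$ is a supermartingale. Hence, with probability at least $1-2e^{-x}$,
$$\Big|\sum(V_l-p_l)\Big|\le\epsilon\sum p_l+x/\epsilon.\tag{24}$$
We use (24) with $x=C\ln(1/\Delta)$, and take union bounds over a number of events that is polynomial in $1/\Delta$.

**Counts.** Split the observations of $X$ into blocks of $\lceil C\ln(1/\Delta)/\Delta\rceil$ indices. By Berbee's coupling (see Viennet, 1997), the even blocks, and likewise the odd blocks, coincide with independent blocks outside an event of probability $\lesssim\Delta^{r+2}$. Apply (24) to the normalised block counts, and note that $\ln^2(1/\Delta)/\Delta=o(n_0)$. Outside an event of probability $\lesssim\Delta^{r+2}$, we get
$$|N(F)-n_1\varpi(F)|\le(n_1\varpi(F)+n_0)/10\tag{25}$$
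for all grid intervals $F\subset[-3R,3R]$. The same holds for the second sample, and by localisation for the data from $X^*$.

The density of $\varpi$ is bounded, so an interval of length $\rho/n$ in the grid contains at most $n_0$ points. Hence the pieces exist. By (25):

* $N(F)\asymp n_1\varpi(F)$ for good cells and pieces;
* $n_1\varpi(J)\lesssim n_0$ for the other cells in $[-3R,3R]$;
* every cell contained in $A'$ is good;
* the second sample visits each piece at least $n_0/2$ times.

This gives the first sentence of item 1.

**Items 1 and 2.** Let $J\subset[-2R,2R]$ be a cell, let $\sqrt\Delta\le u\le6s$, and let $J^u$ be the $u$-neighbourhood of $J$. We have $g_{x,u^2}\gtrsim1/u$ on $[-2u,2u]$. Since $\theta\le1/20$, we also have $\sqrt{Ru}=o(\rho/u)$. By Lemma 6, the process $X$ started in $J^u$ therefore lies in $J$ at time $u^2$ with probability $\gtrsim\rho/u$. Invariance gives
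$$\varpi(J^u)\lesssim(u/\rho)\,\varpi(J).\tag{26}$$

Cover $[-R-1,R+1]\setminus G'$ by $\lesssim R/s$ intervals of length $s$, each within $3s$ of a cell that is not good. By (25) and (26), each interval has $\lambda_i$-mass $\lesssim(s/\rho)n_0/n$. This completes item 1.

Similarly, for $y$ in a good cell $J$ and $\sqrt\Delta\le u\le5s$,
$$\lambda_i([y-u,y+u])\lesssim\frac u\rho\,\frac{N(J)}{n_1}.\tag{27}$$
Summing (27) over dyadic values of $u$, with weights $\sqrt\Delta/u^2$, proves item 2.

**Items 3 and 4.** Apply (24) to the variables $\mathbf 1\{U_l\in J,\ U_{l+j}\in F\}$, separately on each residue class of $l$ modulo $j$. For $x$ in a good cell $J$, all grid intervals $F\subset[-3R,3R]$ and all dyadic $\epsilon\in[1/n,1]$, we obtain
$$|\check P_j(x,F)-\Pi P^j(x,F)|\le\epsilon\,\Pi P^j(x,F)+\frac R{\epsilon N(J)}.\tag{28}$$
Taking $\epsilon\asymp N(J)^{-1/2}$ gives the second part of item 3. For the first part, apply the same argument with $\epsilon=1$ to $\mathbf 1\{U_l\in J,\ |U_{l+j}-U_l|>1/R\}$. Given $\mathcal F_{l\Delta}$, an increment of this size has probability $\lesssim j\Delta R^2$, and $N(J)\ge1/\Delta$.

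For item 4, (27) shows that $\lesssim(s/\rho)N(J)/n_0$ pieces meet $[x-s,x+s]$. Summing (28) over these pieces with $\epsilon\asymp\Delta^\theta$ gives a total $\lessapprox\Delta^\theta+\Delta^{1-3\theta}$.

By Lemma 6, $\Pi P^j(x,\cdot)$ is within $\lessapprox\Delta^\theta$ of $g_{x,j\Delta}(\cdot-x)$. This density has mass $\lessapprox\Delta^{2\theta}$ outside $[x-s,x+s]$, and averaging it over the pieces changes it by $\lesssim\Delta^\theta$. Since $\hat P_j(x,\cdot)$ has mass at most $1$, item 4 follows.

We take for $\Omega_1$ the intersection of the above events that concern $U_0,\dots,U_{2n_1}$.

**Proof of (6).** The variables $\mathbf 1_J(U_l)V_l$ are orthogonal at lags of at least $3k$. The second moment of their sum is therefore $\lessapprox v_0\,\mathbb EN(J)\le v_0(n_1\varpi(J)+1)$. On $\Omega_1$, a good cell satisfies $N(J)\gtrsim n_1\varpi(J)+1$. It remains to sum over the $\lesssim R/\rho$ cells that meet $[-R,R]$. ∎
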